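\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\tU}{\tilde U}
\newcommand{\tchi}{\tilde\chi}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Nonexistence of regular reflections with secondary shocks and the angle criterion for transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider self-similar reflection of a shock in a corner, for polytropic potential flow. Elling proved that a local regular reflection (RR) has no global extension if the strong-type reflected shock meets the opposite wall at an obtuse angle. His proof needs the reflection to be transonic and the flow behind it to be continuous and elliptic. We remove both restrictions: the reflection may be supersonic, and the flow may contain hyperbolic regions, centered waves and any number of secondary shocks. In the same class we exclude Mach reflection when the angle is not obtuse. Hence, in every acute or right corner, each flow of the class obeys the transition criterion that Elling proposed. It also follows that a supersonic local RR need not extend to a global one.
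\end{abstract}

76H05; 76L05

\section{Introduction}

When a shock hits a wall, the simplest outcome is \emph{regular reflection} (RR): one reflected shock leaves the point of impact and turns the flow parallel to the wall again. If the required turn is below a critical angle, two reflected shocks can do this, the \emph{weak-type} and the \emph{strong-type} one. They merge at the critical angle. In either case we say that \emph{local RR} exists. In \emph{Mach reflection} (MR) the incident shock ends before it reaches the wall.

The transition problem asks which pattern the global flow shows. The \emph{detachment criterion} predicts RR whenever local RR exists. The \emph{sonic criterion} predicts it exactly when the flow behind the weak-type shock is supersonic. For potential flow onto a wedge, global RR was constructed in \cite{cf-annals,elling-rrefl} and, up to detachment, in \cite{cf-book}; see \cite{cfx} for uniqueness among flows of the same structure.

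We study the corner problem of \cite{elling-sonic,elling-detach}. In similarity coordinates $x=(\xi,\eta)$, let $W$ be the sector of polar angles between $\theta$ and $180^\circ$. It is bounded by the \emph{reflection wall} $B$, with direction $e_\theta=(\cos\theta,\sin\theta)$, and the \emph{opposite wall} $A$, the negative $\xi$ axis. The incident shock is a ray in $\ol W$ from a point $R=(\xi_R,\eta_R)\neq0$ of $B$ to infinity. Upstream of it lies the $1$-sector, with constant density $\rho_1$ and velocity $v_1$ parallel to $B$. Downstream the density is $\rho_2$ and the velocity is $v_2=(u,0)$, $u>0$. If $\chi_1,\chi_2$ are the pseudo-potentials of these states (Section \ref{s:potf}), the undisturbed flow is $\bar\chi=\min(\chi_1,\chi_2)$. It violates the slip condition on the segment $[0,R]$.

\begin{definition}[\cite{elling-detach}]
Suppose local RR exists at $R$. The \emph{angle condition} holds if the straight strong-type reflected shock makes an angle $\le90^\circ$ with $A$ on its downstream side.
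\end{definition}

The condition can fail only if $\theta>90^\circ$. We assume $90^\circ\le\theta<180^\circ$ throughout.

Elling \cite[Theorem 1]{elling-detach} proved the following. If the angle condition fails and the weak-type shock is transonic, then there is no global RR with a $C^1$ reflected shock enclosing a continuous elliptic flow. He proposed that the flow is RR if and only if local RR exists and the angle condition holds. The later nonexistence theorems for strong-type shocks, \cite{elling-nonex} and \cite[Appendix B]{bcf}, also rely on ellipticity behind the curved shock.

The transonic parameter range is very thin. In the supersonic range, the computations in \cite{elling-detach} show RR with a secondary shock and a triple point, so a nonexistence theorem has to allow such waves. That problem was left open there. We treat it in the following class, which prescribes neither the type of the equation nor the wave pattern.

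Let $K$ be the tangent cone of $\ol W$ at a point $y$. A \emph{conical flow} at $y$ is a function $\Phi(x)=|x|h(\vartheta)$ on $K$, where $\vartheta$ is the polar angle, $h$ is Lipschitz and $h'$ has one-sided limits everywhere. It must be a weak solution of steady potential flow with the slip condition on $\partial K$ and with density bounded away from $0$, and all its jumps must be admissible shocks (see Section \ref{s:conical}).

\begin{definition}\label{d:class}
An \emph{admissible flow} is a locally Lipschitz weak solution $\chi$ of self-similar potential flow in $\ol W$, with positive density and the slip condition, that has the following properties.
\begin{enumerate}
\item[(a)] $\chi=\bar\chi$ outside a bounded relatively open set $\Omega\subset\ol W$. We call the relative boundary $S$ of $\Omega$ the \emph{front}.
\item[(b)] At each $y\in\ol W$ there is a conical flow $\Phi$ with $\chi(y+x)=\chi(y)+\Phi(x)+o(|x|)$. If $\Phi$ is linear, then $\nabla\chi$ is continuous at $y$.
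\item[(c)] The front is a shock. That is, at each $y\in S$ the flow $\Phi$ contains a shock other than the incident one, and each maximal sector in which $\Phi$ agrees with the conical flow $\bar\Phi$ of $\bar\chi$ is bounded by shocks or walls. At all but countably many $y\in S$, the gradient $\nabla\chi$ has a limit from $\Omega$, which lies on the shock polar of the undisturbed state.
\end{enumerate}
The flow is \emph{attached} if $\ol\Omega$ meets the closed $1$-sector only in $R$. It is a \emph{global RR} if, in addition, its conical flow at $R$ is a local RR.
\end{definition}

Limits of $\nabla\chi$ are meant up to null sets. Condition (b) allows sonic lines, shock formation, shock interactions, centered rarefactions and pure triple points (which occur in potential flow \cite{elling-triple}). It also allows infinite cascades of such waves, as in \cite{tesdall-hunter}. No monotonicity, convexity or smallness is assumed. The ratio of heats $\gamma>1$ is arbitrary.

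\begin{theorem}\label{t:noRR}
Suppose local RR exists and the angle condition is violated. Then no admissible flow is attached. In particular there is no global RR, whether the weak-type shock is transonic, sonic or supersonic.
\end{theorem}

\begin{theorem}\label{t:noMR}
Suppose local RR exists and the angle condition holds. Then every admissible flow is a global RR.
\end{theorem}

Together these give the criterion proposed in \cite{elling-detach}.

\begin{corollary}\label{c:criterion}
For $\theta\ge90^\circ$, an admissible flow is a global RR if and only if local RR exists and the angle condition holds.
\end{corollary}

By \cite{elling-sonic}, a supersonic local RR is not necessary for global RR. It is not sufficient either.

\begin{corollary}
For every $\gamma>1$ there is a nonempty open set of parameters for which a supersonic local RR exists but no global RR does.
\end{corollary}
\begin{proof}
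We use the notation of Section \ref{s:shock}. Fix $\rho_2$, put $\sigma=\sqrt{2\pi(\rho_2)}$, and fix a shock with upstream density $\rho_2$ and velocity jump $a>\sigma$. Add a large tangential velocity, so that the upstream speed is $q$. This shock is then supersonic and deflects the flow by $(a+o(1))/q>\arctan(\sigma/q)$.

Fix such a $q=|z_2|$ and let $\rho_1\downarrow0$. The incident shock has $s\to\sigma$ and $b\to0$, so $\iota$ and $\tau$ both tend to $\arctan(\sigma/q)$. Hence for small $\rho_1$ local RR exists, and its weak-type shock is supersonic. The angle $\delta$ between $z_2$ and the strong-type normal stays away from $0$, while $\iota-\tau\to0$. So we can pass the opposite wall through $v_2$ with $\iota-\tau<\Theta<\delta$. Then the incident shock stays in $W$, and $\nu_s=\delta-\Theta>0$. All these conditions are open, and Theorem \ref{t:noRR} applies.
\end{proof}

The proof in \cite{elling-detach} compares the flow with the vertical shock through $R$ by a maximum principle. We keep that shock, but the maximum principle is lost, because the maximum can sit on a secondary shock. What remains is that an admissible flow is smooth wherever a subsonic function touches it from \emph{below}. We therefore replace $\chi$ by a subsonic envelope from below and prove that the envelope is a supersolution, including at the front. A weighted mass balance then forces the envelope to equal $\chi$, which is impossible at $R$.

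\section{Potential flow}\label{s:potf}

In suitable units, the pseudo-potential $\chi$ satisfies
\begin{equation}\label{e:pde}
\nabla\cdot(\rho\nabla\chi)+2\rho=0,\qquad \pi(\rho)=-\chi-\tfrac12|\nabla\chi|^2,
\end{equation}
where $\pi(\rho)=c^2/(\gamma-1)$ and $c^2=\rho^{\gamma-1}$. The pseudo-velocity is $z=\nabla\chi=v-x$, and $L=|z|/c$. A constant state $(\rho,v)$ has $\chi=-\pi(\rho)-\frac12|x-v|^2$.

For a fixed value of $\chi$, the density is a decreasing function of $|z|$, and the \emph{subsonic} vectors ($L<1$) form a disc around $0$. We write $F(z)=\rho z$. A weak solution with slip condition in a domain $Q$ is defined by $I(\chi,\zeta)=0$ for all Lipschitz $\zeta$ with compact support in $\ol Q$, where
\[
I(\chi,\zeta)=\int_Q\rho\nabla\chi\cdot\nabla\zeta-2\rho\zeta .
\]
The equation is invariant under Euclidean motions, so solutions extend across a wall by even reflection. For bounded fluxes it suffices to test with $\zeta$ vanishing near finitely many given points.

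For $C^2$ functions the left side of \eqref{e:pde} equals $\rho\,\cN[\chi]$, where
\begin{equation}\label{e:N}
\cN[\chi]=(1-L^2)\chi_{ee}+\chi_{e^\perp e^\perp}+2-L^2
\end{equation}
and $e,e^\perp$ is an orthonormal basis with $\nabla\chi=|\nabla\chi|e$. The next lemma is a variant of the usual passage from viscosity to weak supersolutions; compare \cite{cil,julin-juutinen}.

\begin{lemma}\label{l:visc}
Let $\tchi<0$ be Lipschitz on an open set, with $L\le L_0<1$ almost everywhere. Suppose $\cN[\varphi](x)\le0$ whenever $\varphi\in C^2$ touches $\tchi$ from below at $x$. Then $I(\tchi,\zeta)\ge0$ for all Lipschitz $\zeta\ge0$ with compact support in that set.
\end{lemma}
\begin{proof}
Put $V=\sqrt{-\tchi}$. Then $z/c$ depends only on $\nabla V$, and $L\le L_0$ says that $\nabla V$ lies in a closed disc. Moreover
\[
\cN=-2V\mathcal A(\nabla V):\nabla^2V+\mathcal B(\nabla V),
\]
with $\mathcal A,\mathcal B$ smooth and $\mathcal A$ positive definite on that disc.

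Work locally with $V^\epsilon(x)=\max_y\big(V(y)-|x-y|^2/2\epsilon\big)$. This function is semiconvex, its gradient lies in the same disc, and it is twice differentiable at almost every $x$. There its first and second derivatives form a superjet of $V$ at a point $y$ with $|V(y)-V^\epsilon(x)|\le C\epsilon$ (see \cite[Appendix]{cil}). Hence $\cN[-(V^\epsilon)^2]\le C\epsilon$ almost everywhere.

Now mollify $V^\epsilon$. The Hessians are bounded below and converge almost everywhere, so Fatou's lemma gives $I(-(V^\epsilon)^2,\zeta)\ge-C\epsilon$. Finally $V^\epsilon\to V$ uniformly, and $\nabla V^\epsilon\to\nabla V$ boundedly almost everywhere.
\end{proof}

\section{Shock conditions}\label{s:shock}

Across a shock, $\chi$, the tangential part of $z$ and the normal part of $\rho z$ are continuous. Let the upstream state have density $\rho_i$, sound speed $c_i$ and normal pseudo-speed $s$. Let $\rho,c,b$ be the downstream values, and put $a=s-b$. Admissibility means $a>0$. The shock conditions read
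\begin{equation}\label{e:rh}
\rho b=\rho_is,\qquad \Delta:=\pi(\rho)-\pi(\rho_i)=\tfrac12(s^2-b^2)=\tfrac12a^2+ab .
\end{equation}
With $\chi$ and the tangential part fixed, the normal flux is an odd function of the normal speed $w$, with derivative $\rho(1-w^2/c^2)$. So for $w\ge0$ it increases up to the sonic value and then decreases. Hence there is exactly one admissible shock for each $s>c_i$, none for $s\le c_i$, and always $b<c$. Differentiating \eqref{e:rh} gives
\begin{equation}\label{e:as}
a_s=\frac{a(c^2+bs)}{s(c^2-b^2)}>0,\qquad \Delta_s=a+ba_s>0,\qquad a_s(c^2-b^2)-ab=\frac{ac^2}{s}>0 .
\end{equation}
As $s$ increases from $c_i$ to $\infty$, $\rho$ increases from $\rho_i$ to $\infty$. We may therefore also regard $s,a,b$ as functions of $\rho$.

At a point where $\chi=\chi_i$, the downstream vectors of all shocks with upstream vector $z_i=\nabla\chi_i$ form the \emph{shock polar} of $z_i$.

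\begin{lemma}\label{l:inside}
Let $|p|<|z_i|$, $n=(z_i-p)/|z_i-p|$ and $s=z_i\cdot n$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(F(p)-F(z_i))\cdot(z_i-p)>0$;
\item[(ii)] $s>c_i$ and $p\cdot n>b(s)$;
\item[(iii)] $|z_i-p|$ is less than the jump $a$ of the shock whose downstream density is that of $p$.
\end{enumerate}
In this case we say that $p$ is \emph{inside the polar} of $z_i$.
\end{lemma}
\begin{proof}
We have $|p\cdot n|<s$, so (i) and (ii) are equivalent by the shape of the normal flux. In (iii), let $\rho$ be the density of $p$. Then $a^2=2\Delta(\rho-\rho_i)/(\rho+\rho_i)$ and $2\Delta=s^2-(p\cdot n)^2$. So $(s-p\cdot n)^2<a^2$ reduces to $\rho_is<\rho\,p\cdot n$, which is (i).
\end{proof}

We quote the following from \cite[Theorem 1]{elling-sonic}.

\begin{proposition}\label{p:polar}
For a supersonic upstream state there is a maximal deflection angle $\tau_*\in(0^\circ,90^\circ)$. Each deflection in $(0,\tau_*)$, to a given side, is attained by exactly two admissible shocks, and $\tau_*$ by one. The strong-type shock, which has the smaller downstream speed, is subsonic downstream. So is the shock with deflection $\tau_*$, which we count as being of both types.
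\end{proposition}

\paragraph{The reflection point.}
At $R$, the vector $z_1$ points along $B$ toward the corner. Let $\iota\le180^\circ-\theta$ be the opening angle of the $1$-sector. The incident shock turns the flow toward $B$ by an angle $\tau\in(0,\iota)$. So $z_2=v_2-R$ has polar angle $-\Theta$, where $\Theta=180^\circ-\theta-\tau\in(0^\circ,90^\circ)$. The ray $C$ from $R$ in direction $-z_2$ lies in the $1$-sector.

A shock through $R$ with upstream state $2$ and downstream normal $(\cos\nu,\sin\nu)$ has $s=|z_2|\cos(\nu+\Theta)$. The strong-type and weak-type reflected shocks have
\[
-\Theta<\nu_s\le\nu_w<\theta-90^\circ .
\]
Denote the state behind the strong-type shock by $\rho_s,v_s,z_s,\chi_s$. That shock makes the angle $90^\circ+\nu_s$ with $A$. The velocity $v_s=v_2-a(\cos\nu_s,\sin\nu_s)$ is a multiple of $e_\theta$. Therefore
\begin{equation}\label{e:angle}
\text{angle condition}\iff\nu_s\le0\iff v_s\in\ol W .
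\end{equation}

\paragraph{A subsonic profile.}
Fix a compact interval of downstream densities in $(\rho_2,\infty)$. By \eqref{e:as}, every $L_0<1$ close enough to $1$ satisfies
\begin{equation}\label{e:L0}
a_s(L_0^2c^2-b^2)-ab\ \ge\ (1-L_0^2)\,b\,(a+ba_s)
\end{equation}
on this interval, for both upstream densities $\rho_1,\rho_2$.

Given $L_0$ and a density $\rho_0$, put $U_0=L_0c(\rho_0)$ and $\mu=(\gamma-1)L_0^2/(2+(\gamma-1)L_0^2)$. For $U\ge0$ define
\begin{equation}\label{e:X}
g(U)=\min\{U,\ U_0+\mu(U-U_0)\},\qquad X(U)=-\pi(\rho_0)-\int_0^Ug .
\end{equation}
Let $\bar\rho(U),\bar c(U),\bar L(U)$ be the values of $\rho,c,L$ for $\chi=X(U)$ and $|z|=g(U)$. Then
\begin{equation}\label{e:barrho}
\frac{d}{dU}\pi(\bar\rho)=g(1-g')\ge0 .
\end{equation}
For $U\le U_0$ we have $\bar\rho=\rho_0$ and $\bar L\le L_0$. For $U\ge U_0$ we have $\bar L=L_0$. The function $X(|x-v|)$ equals the potential of the constant state $(\rho_0,v)$ for $|x-v|\le U_0$, and exceeds it elsewhere. Finally set
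\begin{equation}\label{e:kappa}
\kappa(U)=\frac{1+(1-\bar L^2)(1-g')}{g} .
\end{equation}
Below $U_0$ we have $1/\kappa=U$. Above $U_0$, $1/\kappa$ is $g$ divided by a constant greater than $1$. Hence
\begin{equation}\label{e:mono}
U-1/\kappa(U)\quad\text{is nonnegative and nondecreasing.}
\end{equation}
Properties \eqref{e:mono} and \eqref{e:L0} take the place of the estimates of Elling and Liu for $L$ in the interior \cite{elling-liu-ell} and at shocks \cite{elling-liu-wedge}.

\section{Conical flows}\label{s:conical}

We need only a few facts about conical flows; see \cite{elling-roberts} for a general study. Let $\Phi=|x|h(\vartheta)$ be a conical flow at $y$. Its density is given by $\pi(\rho)=-\chi(y)-\frac12|\nabla\Phi|^2$. The radial and angular velocities are $h$ and $h'$. The equation $\nabla\cdot(\rho\nabla\Phi)=0$ and the slip condition say that $m=\rho h'$ is Lipschitz, vanishes on walls and satisfies
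\begin{equation}\label{e:m}
m'=-\rho h .
\end{equation}
Admissibility says that $h'$ jumps only downward.

\begin{lemma}\label{l:persist}
\begin{enumerate}
\item[(i)] If a one-sided limit at some ray has $|h'|<c$, then $\nabla\Phi$ is constant near that ray on that side. Unless that side is the downstream side of a shock, the same constant state continues across the ray. In particular $\nabla\Phi$ is constant near each zero of $h'$.
\item[(ii)] If on some ray the flow is subsonic with $h'=0$ and $h\le0$, then $\Phi$ is linear.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Near the limit, $h'$ is a smooth function of $(h,m)$. So $h$ is $C^2$ on that side, and \eqref{e:m} becomes $(1-h'^2/c^2)(h''+h)=0$. Thus $h''+h=0$, which means that $\nabla\Phi$ is constant. The upstream side of a shock has $|h'|>c$, which gives the second statement.

(ii) Near the ray the state is constant and subsonic. Through an angle of $180^\circ$ on either side, its angular velocity vanishes or points away from the ray. By (i) it cannot end there.
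\end{proof}

The next two propositions describe contact from below, meaning
\begin{equation}\label{e:touch}
\chi(y+x)\ge\chi(y)+p\cdot x-o(|x|),\qquad p\in K\text{ subsonic}.
\end{equation}

\begin{proposition}\label{p:smooth}
Let $\chi$ be admissible, and suppose \eqref{e:touch} holds for $y+x\in\ol W$. Then $p$ is tangent to every wall through $y$; in particular $p=0$ if $y=0$. If $y\ne0$, then $\chi$ (evenly reflected, at a wall) is smooth near $y$, and $\nabla\chi(y)=p$.
\end{proposition}
\begin{proof}
By \eqref{e:m}, $\int\rho h\,d\vartheta=0$, so $\min h\le0$. At the minimum $h'=0$, by admissibility or by the slip condition, and $h\ge-|p|$. So $\Phi$ is linear by Lemma \ref{l:persist}(ii). Its gradient is tangent to the walls through $y$. Together with $\Phi\ge p\cdot x$ on $K$ and $p\in K$, this gives $\nabla\Phi=p$.

By Definition \ref{d:class}(b), $\nabla\chi$ is close to $p$ near $y$, so \eqref{e:pde} is uniformly elliptic there. Smoothness follows from difference quotients, the De Giorgi--Nash theorem and Schauder estimates \cite{gt}.
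\end{proof}

\begin{proposition}\label{p:front}
Let $\chi$ be admissible and $y\in S\setminus[0,R]$. Suppose $p$ is inside the polar of $z_i$ for each $i\in\{1,2\}$ with $\chi_i(y)=\chi(y)$. Then \eqref{e:touch} cannot hold for $y+x\in\ol\Omega$.
\end{proposition}
\begin{proof}
Suppose it holds. Then for each $x\in K$ we have $\Phi(x)=\bar\Phi(x)$ or $\Phi(x)\ge p\cdot x$. At a wall, $\bar\Phi$ is a single state tangent to the wall, and since $p\in K$ the alternative survives even reflection. So we may assume $K=\mathbb R^2$.

Below, $i$ ranges over the states present at $y$. Let $n_i=(z_i-p)/|z_i-p|$. By Lemma \ref{l:inside}, $z_i\cdot n_i>p\cdot n_i>0$. The set $H=\{\bar\Phi<p\cdot x\}$ is the union of the half-planes $\{n_i\cdot x<0\}$. They all contain $-p$, so $H$ is connected. Outside $H$ we have $\Phi\ge p\cdot x$. In $H$ the two alternatives exclude each other, so one of them holds throughout. If $\Phi\ge p\cdot x$ everywhere, then $\Phi$ is linear as in the previous proof, contrary to Definition \ref{d:class}(c). Hence $\Phi=\bar\Phi$ in $H$.

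The flow $\bar\Phi$ is radial on exactly two rays. On one it points inward, and this ray lies in $H$. The other lies outside $\ol H$, since $|z_i|>|p|$. Start at the inward ray and follow the flow in each angular direction up to the first zero of $h'$. Along both paths $h$ increases strictly.

Each path leaves $H$ with some state $z_i$, through a ray perpendicular to $n_i$. By Definition \ref{d:class}(c), this state lasts until the end of the path or until a shock, which we call \emph{new}. If $h\ge0$ at a new shock, then $|h'|$ decreases in the constant state behind it. If $h<0$, then $|h|$ is no larger than on the exit ray, so the upstream normal speed is at least $z_i\cdot n_i$. By \eqref{e:as} and Lemma \ref{l:inside}(ii),
\begin{equation}\label{e:slow}
\text{the speed behind a new shock with $h<0$ is less than $|p|$.}
\end{equation}
In both cases Lemma \ref{l:persist}(i) shows that the state behind the new shock lasts to the end of the path.

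The two end rays are strict local maxima of $h$. If they differ, then $h$ has a local minimum between them, outside $H$. There $h'=0$, $h=-h''\le0$ and $h\ge-|p|$, so $\Phi$ is linear by Lemma \ref{l:persist}(ii). This is excluded, so both paths end on the same ray, with the same state $z_3$.

Thus $\Phi$ is piecewise linear and concave, and $z_3\cdot x\ge\Phi\ge\min(\bar\Phi,p\cdot x)$ for all $x$. So $z_3$ is a convex combination of $p$ and the $z_i$. Since $(z_i-p)\cdot p>0$, we get $|z_3|\ge|p|$. By \eqref{e:slow}, $h\ge0$ on the new shocks.

The set $H$ contains at most one ray of the incident shock, so $\Phi$ has at most three shock rays, with unit directions $e_k$. The counterclockwise jumps $[\,\cdot\,]_k$ of $z$, and those of $\rho z$, add up to zero. Hence
\begin{equation}\label{e:sum}
\sum_k[h']_k\,e_k=0,\qquad\sum_k[\rho]_k\,h(e_k)\,e_k=0,\qquad[h']_k<0 .
\end{equation}
So there are two or three rays.

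Two rays form a straight line. If one of them lies in $H$, then $\Phi=\bar\Phi$, which is excluded. Otherwise the line is $\partial H$, and Lemma \ref{l:inside}(ii) gives $|z_3|<|p|$, a contradiction.

Three rays satisfy only one linear relation, up to a factor. So $[\rho]_kh(e_k)=\lambda[h']_k$ for some $\lambda$. On the two new shocks, $[\rho]$ has opposite signs and $h\ge0$, so $\lambda=0$. Then $h$ has three zeros, which is impossible because it is strictly monotone on each path.
\end{proof}

\section{Nonexistence of global RR}

In this section local RR exists, $\nu_s>0$, and $\chi$ is an attached admissible flow. We begin with the comparison shock of \cite{elling-detach}.

\begin{proposition}\label{p:vert}
The vertical shock through $R$ with upstream state $2$ is admissible. Its downstream state $\rho_*,v_*,\chi_*$ has $v_*=(v_*^\xi,0)$ with $v_*^\xi>0$. The vector $z_*=v_*-R$ is subsonic, and $|z_*|<|z_s|$.
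\end{proposition}
\begin{proof}
Since $-\Theta<0<\nu_s$, this shock has larger $s$ than the strong-type shock. So it is admissible and $|z_*|<|z_s|$, and $z_s$ is subsonic by Proposition \ref{p:polar}. The deflection vanishes at $\nu=-\Theta$ and first reaches $\tau$ at $\nu_s$. Hence $z_*$ still points out of $W$ across $B$. As $v_*$ is horizontal, this means $v_*^\xi>0$.
\end{proof}

Let $Q$ be the convex domain bounded by $A$, $[0,R]$ and $C$. Since the flow is attached, $\ol\Omega\subset\ol Q$. Also $[0,R]\subset\ol\Omega$, because state $2$ violates the slip condition there. We redefine $\chi$ as $\chi_2$ in $\ol Q\setminus\Omega$. As $z_2$ is tangent to $C$, this $\chi$ is a weak solution in $Q$ with the slip condition on all three walls.

Use polar coordinates around $v_2$:
\[
x=v_2+r(-\cos\omega,\sin\omega),\qquad0\le\omega\le\Theta,\qquad r=|z_2(x)| .
\]
Put $s_0=u-\xi_R$, and let $T=\ol Q\cap\{\xi>\xi_R\}$ be the triangle behind the vertical shock $r\cos\omega=s_0$.

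Take the profile \eqref{e:X} with $\rho_0=\rho_*$. Choose $L_0$ so that $|z_*|<U_0$ and so that \eqref{e:L0} holds whenever $\pi(\rho_*)\le\pi(\rho)\le\max_{\ol\Omega}(-\chi_2)$. Put $U_*(x)=|x-v_*|$. On $\ol T$ we have $U_*\le|z_*|$. Hence
\begin{equation}\label{e:T}
X(U_*)=\chi_*\ \text{near }\ol T,\qquad\ol Q\cap\{X(U_*)<\chi_2\}=T .
\end{equation}

\subsection{The envelope}

The front may be very oblique in places. To deal with this we first enlarge $\Omega$ along certain curves.

For $s_0\le r\le\max_{\ol\Omega}r$, define $U_2(r)$ by $X(U_2)=\chi_2$. Since $\bar\rho>\rho_2$, we have $g(U_2)<r$ and
\begin{equation}\label{e:U2}
U_2'(r)=r/g>1 .
\end{equation}
Let $s,a,b$ belong to the shock from $\rho_2$ to $\bar\rho(U_2(r))$, and put
\[
t^2=r^2-s^2=g^2-b^2 .
\]
For $r>s_0$ this is positive. Indeed $s=s_0$ where $U_2\le U_0$, and elsewhere $g=L_0c$ and \eqref{e:L0} applies.

So at each point with $r>s_0$ there are two orthonormal pairs $n_\pm,w_\pm$ with $z_2=sn_\pm+tw_\pm$, $t>0$. They are mirror images across $z_2$. The vectors
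\[
z_\pm=z_2-an_\pm=bn_\pm+tw_\pm
\]
are the two points of the polar of $z_2$ with length $g$. For each sign, $z_\pm$ and $w_\pm$ lie on the same side of $z_2$. We call the integral curves of $w_\pm$ \emph{arms}. Along an arm $r$ decreases, and one of $\Lambda(r)\pm\omega$ is constant, where
\[
\Lambda(r)=\int_{s_0}^r\frac{s}{r't}\,dr' .
\]
Where $U_2\le U_0$ we have $\Lambda=\arccos(s_0/r)$, so the vertical side of $T$ is an arm. Put $\Lambda=0$ for $r\le s_0$, and define
\[
P(\omega)=\max_{y\in\ol\Omega}\big(\Lambda(r_y)-|\omega-\omega_y|\big),\qquad Y=\{x\in\ol Q:\ r\le\Lambda^{-1}(P(\omega))\},
\]
with $\Lambda^{-1}(0)=s_0$. Taking $y=R$ shows $P(\omega)\ge\omega$. So $Y$ is compact and contains $\ol\Omega\cup\ol T$. Since $P$ is $1$-Lipschitz, an arm that starts in $Y$ stays in $Y$ as long as it stays in $\ol Q$. The outer boundary $\Gamma=\{r=\Lambda^{-1}(P(\omega))\}$ does not meet the relatively open set $\Omega$, so $\chi=\chi_2$ on $\Gamma$.

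Let $U=X^{-1}(\min(\chi,X(0)))$. On $\ol Q$ we define the envelope by the Hopf--Lax formula
\begin{equation}\label{e:env}
\tU(x)=\max\Big\{U_*(x),\ \max_{y\in Y}\big(U(y)-|x-y|\big)\Big\},\qquad\tchi=X(\tU),
\end{equation}
and we put
\[
f=\chi_2-\tchi,\qquad D=\{f>0\},\qquad\hat\chi=\min(\chi_2,\tchi).
\]
The function $\tU$ is $1$-Lipschitz. So $|\nabla\tchi|\le g(\tU)$, and $\tchi$ has $L\le L_0$. The set $D$ is bounded, because $\tU=U_*$ far away.

Clearly $\tchi\le\chi$ on $Y$. We have $f>0$ on $T$ by \eqref{e:T}. Any other point of $Y$ can be compared, using \eqref{e:U2}, with the point of $\Gamma$ that has the same $\omega$. We obtain
\begin{equation}\label{e:fY}
f\ge0\ \text{on }Y,\qquad\Omega\subset Y\setminus\Gamma\subset D,\qquad\hat\chi\le\chi\ \text{on }\ol Q .
\end{equation}
Along a segment on which $\tU$ decreases with unit slope, $f$ is $C^1$ with second derivative $-1+g'\le0$. Thus
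\begin{equation}\label{e:concave}
f\text{ is concave on every such segment.}
\end{equation}

\begin{proposition}\label{p:contact}
Let $x\in D$ with $\tU(x)>U_*(x)$, and let $y\ne x$ be a maximizer in \eqref{e:env}. Put $e=(x-y)/|x-y|$ and $p=g(\tU(y))e$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $y\in\Omega$, $\chi$ is smooth near $y$, and $p=\nabla\chi(y)$;
\item[(ii)] $y\in\Gamma\setminus\ol T$, and $p$ is one of $z_\pm(y)$.
\end{enumerate}
In both cases there are a unit vector $e^\perp\perp e$ and points $y_\sigma\in\ol Q$, for small $\sigma\ge0$, such that $y_\sigma-y=O(\sigma)$, $(y_\sigma-y)\cdot e^\perp=\sigma$ and
\begin{equation}\label{e:second}
\tU(y_\sigma)\ge\tU(y)-e\cdot(y_\sigma-y)+\tfrac12\kappa_y\sigma^2+o(\sigma^2),\qquad\kappa_y=\kappa(\tU(y)-).
\end{equation}
\end{proposition}
\begin{proof}
The function $\tU$ decreases with unit slope from $y$ to $x$, and $\tU(y)=U(y)>U_*(y)$. So $\tchi(y)=\chi(y)$. For $y'\in\ol Q$ near $y$,
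\begin{equation}\label{e:cone}
\tchi(y')\ge X\big(\tU(x)+|y'-x|\big)=\chi(y)+p\cdot(y'-y)+o(|y'-y|).
\end{equation}
The vector $p$ is subsonic and nonzero. By convexity it lies in the tangent cone of $\ol Q$ at $y$. In this proof $g'$ denotes the left derivative at $\tU(y)$.

\emph{Case $y\in\Omega$.} By \eqref{e:cone} and Proposition \ref{p:smooth}, $y\ne0$ and (i) holds. At a wall $e$ is tangential, and we take $e^\perp$ pointing inward. For small $l\ge0$ we have $\chi(y+le)\ge X(\tU(y)-l)$, so $\chi_{ee}(y)\ge-g'$. Then $\cN[\chi]=0$ gives $\chi_{e^\perp e^\perp}(y)\le-g\kappa_y$. This is \eqref{e:second} with $y_\sigma=y+\sigma e^\perp$.

\emph{Case $y\notin\Omega$.} Now $f(y)=0$, so $y\in\Gamma$ by \eqref{e:fY}. Also $y\notin\ol T$, because $\chi_2(y)<X(U_*(y))$. Let $n=(z_2-p)/|z_2-p|$. Since $f(x)>0$, \eqref{e:concave} gives $p\cdot n>0$.

On the arms starting at $y$ we have $\tchi\le\chi_2$. So \eqref{e:cone} yields
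\begin{equation}\label{e:arms}
n\cdot w_+\ge0,\qquad n\cdot w_-\ge0 .
\end{equation}
If $y$ lies on $A$ or $C$, only one arm enters $Q$, say the one with tangent $w_+$. But then $p\cdot w_+\ge p\cdot w_-$ and $z_2\cdot w_+=z_2\cdot w_-$, so the first inequality implies the second.

By \eqref{e:arms}, $n$ lies between $n_+$ and $n_-$. If $n=n_\pm$, then $p=z_\pm$, because $|p|=g$ and $p\cdot n>0$. Suppose instead that both inequalities are strict. Then $z_2\cdot n>s$, so the shock with normal $n$ has downstream speed less than $g=|p|$. Thus $p$ is inside the polar of $z_2$. By \eqref{e:cone} and Proposition \ref{p:front}, $y\notin S$, so $y\notin\ol\Omega$. Then $y$ lies on an arm that comes from the maximizer defining $P(\omega_y)$. This arm extends backward from $y$ within $Y$, so \eqref{e:cone} also gives the reverse of one inequality in \eqref{e:arms}. This contradiction proves (ii).

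It remains to prove \eqref{e:second}. Drop the sign $\pm$, and follow the arm with $z(y)=p$, parametrized by arclength $l\ge0$. It enters $Q$, since $w$ and $z$ lie on the same side of $z_2$. Write $\dot n=-kw$. From $s=z_2\cdot n$ and $\dot z_2=-w$ we get $\dot s=-kt$. On the other hand $\dot U_2=-t/g$, so $\dot\Delta=-(1-g')t$ by \eqref{e:barrho}. Hence, by \eqref{e:as},
\[
k=\frac{1-g'}{a+ba_s} .
\]
Take $e^\perp=(bw-tn)/g$ at $y$, so that $\sigma=bl/g+o(l)$. From $z=z_2-an$ we compute
\[
\dot z=-w+a_skt\,n+akw,\qquad\dot z\cdot e^\perp=-\frac bg\,E,\qquad E=1+(1-g')\frac{a_st^2-ab}{b(a+ba_s)} .
\]
If $g'=1$, then $E=1=g\kappa_y$. Otherwise $t^2=L_0^2c^2-b^2$, and \eqref{e:L0} gives $E\ge g\kappa_y$. With $e(l)=z/g$ we have $\dot U_2=-e(l)\cdot w$. Therefore
\[
U_2(y(l))-U_2(y)+e\cdot(y(l)-y)=\int_0^l(e-e(l'))\cdot w\,dl'=\frac{E}{2g}\sigma^2+o(\sigma^2).
\]
Since $\tU\ge U_2$ on the arm, \eqref{e:second} follows.
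\end{proof}

\subsection{The envelope is a supersolution}

\begin{proposition}\label{p:superD}
$I(\tchi,\zeta)\ge0$ for all Lipschitz $\zeta\ge0$ on $\ol Q$ with compact support in $D$.
\end{proposition}
\begin{proof}
Let $x\in D\setminus\{0,R\}$. If $x$ is on a wall, extend $\tU$ evenly across that wall; the extension is still $1$-Lipschitz. Let $\varphi\in C^2$ touch $\tchi$ from below at $x$. By Lemma \ref{l:visc} and a partition of unity, it suffices to show $\cN[\varphi](x)\le0$.

Suppose $\tU(x)=U_*(x)$. Then $x\in T$ by \eqref{e:T}, and the subsonic solution $\chi_*$ touches $\tchi$ from above at $x$. This is true for the even extension as well, since $v_*$ lies on the line of $A$ and, by Proposition \ref{p:vert}, on the outer side of $B$. So $\cN[\varphi](x)\le\cN[\chi_*]=0$.

Now suppose $\tU(x)>U_*(x)$, and let $y$ be a maximizer. If $y=x$, then $\chi(x)=\tchi(x)<\chi_2(x)$. So $x\in\Omega$, and $\varphi$ touches $\chi$ from below with subsonic gradient. The claim follows from Proposition \ref{p:smooth}.

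Finally let $d=|x-y|>0$. The function $X(\tU(y)-|\cdot-y|)$ touches $\tchi$ from above at $x$. Hence
\begin{equation}\label{e:phiee}
\nabla\varphi(x)=g(\tU(x))\,e,\qquad\varphi_{ee}(x)\le-g'(\tU(x)+).
\end{equation}
For fixed $\lambda\ge0$,
\[
|x+\lambda\sigma e^\perp-y_\sigma|=d-e\cdot(y_\sigma-y)+\frac{(1-\lambda)^2}{2d}\sigma^2+o(\sigma^2).
\]
The Lipschitz bound and \eqref{e:second} therefore give
\[
\tU(x+\lambda\sigma e^\perp)\ge\tU(x)+\frac12\Big(\kappa_y-\frac{(1-\lambda)^2}{d}\Big)\sigma^2+o(\sigma^2).
\]
The choice $\lambda=0$ shows $\kappa_yd\le1$. For $0<k<\kappa_y$ choose $\lambda=1-kd>0$. Then the bracket is at least $k\lambda$, so $\varphi_{e^\perp e^\perp}(x)\le-g/(1/k-d)$. Let $k\uparrow\kappa_y$. Since $d=\tU(y)-\tU(x)$, \eqref{e:mono} gives $1/\kappa_y-d\le1/\kappa(\tU(x)+)$. Hence
\[
\varphi_{e^\perp e^\perp}(x)\le-g\,\kappa(\tU(x)+).
\]
Together with \eqref{e:phiee}, \eqref{e:N} and \eqref{e:kappa}, this gives $\cN[\varphi](x)\le0$.
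\end{proof}

\begin{proposition}\label{p:super}
$I(\hat\chi,\zeta)\ge0$ for all Lipschitz $\zeta\ge0$ with compact support in $\ol Q$.
\end{proposition}
\begin{proof}
Let $\eta_\epsilon=\min(f_+/\epsilon,1)$. Proposition \ref{p:superD} and approximation give $I(\tchi,\zeta\eta_\epsilon)\ge0$. Also $I(\chi_2,\zeta(1-\eta_\epsilon))\ge0$, since $z_2$ is tangent to $A$ and $C$ and points outward on $B$. Adding the two inequalities,
\begin{equation}\label{e:layer}
I(\hat\chi,\zeta)+\frac1\epsilon\int_{\{0<f<\epsilon\}}\zeta\,G\ \ge\ o(1),\qquad G=(\tilde\rho\tilde z-\rho_2z_2)\cdot(z_2-\tilde z),
\end{equation}
where $\tilde z=\nabla\tchi$ and $\tilde\rho$ is the density of $\tchi$.

We have $r^2-g(\tU)^2=2\big(\pi(\bar\rho)-\pi(\rho_2)-f\big)$. So where $f\ge0$ is small, $\partial_rf\le-r+g$ is bounded above by a negative constant. Each line $\omega=\text{const}$ therefore meets $\{0<f<\epsilon\}$ in an interval of length $O(\epsilon)$, which shrinks to a zero $x_0$ of $f$. The function $G$ is bounded. By Fubini's theorem and Fatou's lemma, it suffices to show $\limsup G\le0$ at all but countably many $x_0$. We omit the exceptional points of Definition \ref{d:class}(c).

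Let $x_j\to x_0$ be points of $D\cap Q$ at which $\tchi$ is differentiable, with $\nabla\tchi(x_j)\to p$. By Lemma \ref{l:inside}, we must show that $p$ is not inside the polar of $z_2(x_0)$. After passing to a subsequence, we are in one of three cases.

First, $\tU(x_j)=U_*(x_j)$. Then $x_0$ is on the vertical shock, and $p=\nabla\chi_*(x_0)$ is on the polar.

Second, $\tU(x_j)>U_*(x_j)$ and the maximizers $y_j$ converge to some $y_0\ne x_0$. Then $p$ points from $y_0$ to $x_0$. On this segment $f$ is concave by \eqref{e:concave}, and $f(y_0)\ge0=f(x_0)$. So $(z_2-p)\cdot p\le0$, and Lemma \ref{l:inside}(ii) fails.

Third, $\tU(x_j)>U_*(x_j)$ and $y_j\to x_0$. We apply Proposition \ref{p:contact}, or Proposition \ref{p:smooth} if $y_j=x_j$. Either $p=\lim z_\pm(y_j)$, or $y_j\in\Omega$ and $p=\lim\nabla\chi(y_j)$. In the latter case $x_0\in S$, since $\Omega\subset D$, and Definition \ref{d:class}(c) applies. In both cases $p$ is on the polar.
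\end{proof}

\subsection{The mass balance}

\begin{proof}[Proof of Theorem \ref{t:noRR}]
Let $N=\{\hat\chi<\chi\}$, a relatively open subset of $D$. Outside $N$ we have $\hat\chi=\chi$, by \eqref{e:fY}. At a point $x\in N$, the maximum in \eqref{e:env} is attained by $U_*$ or by some $y\ne x$. So $|\tilde z|=g(\tU)$ and $\tilde\rho=\bar\rho(\tU)$ almost everywhere in $N$.

Choose a test function $\zeta\ge0$ that is given on $\ol D$ by
\[
\zeta=\exp\int_0^{\tU}\frac{2g}{\bar c^2-g^2}\,dU,\qquad\text{so that}\qquad\nabla\zeta=-\frac{2\zeta\,\tilde z}{\bar c^2-g^2} .
\]
Let $\rho,z$ belong to $\chi$, and put $q=\tilde z\cdot(z-\tilde z)/\bar c^2$. By Proposition \ref{p:super},
\begin{equation}\label{e:mass}
0\le I(\hat\chi,\zeta)-I(\chi,\zeta)=\int_N\frac{2\zeta\bar c^2}{\bar c^2-g^2}\big(\rho(1+q)-\bar\rho\big).
\end{equation}
On $N$, \eqref{e:pde} gives
\[
\pi(\rho)-\pi(\bar\rho)=-(\chi-\tchi)-\bar c^2q-\tfrac12|z-\tilde z|^2<-\bar c^2q .
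\]
The function $\log\pi^{-1}$ is concave, with derivative $c^{-2}$. Hence $\rho<\bar\rho e^{-q}$, and so $\rho(1+q)\le\rho e^q<\bar\rho$. This holds whatever the size and direction of $z$. The integrand in \eqref{e:mass} is thus strictly negative, so $N$ is empty and $\chi=\hat\chi$.

Since $\chi(R)=\chi_2(R)=\chi_*(R)$, it follows that $\tU(R)=U_*(R)$ and $g(\tU(R))=|z_*|$. Consider the conical flow $\Phi$ at $R$, in the sector between the incident shock and $[0,R]$. There $\Phi\le z_2\cdot x$, with strict inequality in the directions of $T$. Where the inequality is strict, $|\nabla\Phi|\le|z_*|<|z_2|$, so $z_2\cdot x-\Phi$ increases in the direction $z_2$. The set of strict inequality is therefore a single sector adjacent to $B$.

In that sector the flow is subsonic, so by Lemma \ref{l:persist}(i) it is a constant state $z_3$, tangent to $B$. The other boundary ray is not the incident shock, whose downstream state is $z_2$. So it is a shock from $z_2$ to $z_3$. We have found a local RR with $|z_3|\le|z_*|<|z_s|$, which contradicts Proposition \ref{p:polar}.
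\end{proof}

The proof uses Definition \ref{d:class}(c) only where $\xi\le\xi_R$. There state $2$ is supersonic, so a $C^1$ front bounding a continuous elliptic flow has positive strength and satisfies (c). Thus \cite[Theorem 1]{elling-detach} is included.

\section{Nonexistence of global MR}

If the angle condition holds, the strong-type state gives a lower barrier.

\begin{proposition}\label{p:lower}
Suppose local RR exists and the angle condition holds. Then every admissible flow satisfies $\chi\ge\chi_s$ on $\ol\Omega$.
\end{proposition}
\begin{proof}
Let $a_i(\rho)$ be the jump of the shock from $\rho_i$ to $\rho$. Then $|v_s-v_2|=a_2(\rho_s)$. The quantity $\rho|z|$ increases across each oblique shock, so $\rho_s|z_s|>\rho_1|z_1|$ at $R$. The vectors $z_s,z_1$ have the same direction, and $|z_s|<|z_1|$. So Lemma \ref{l:inside} gives $|v_s-v_1|<a_1(\rho_s)$.

Choose $L_0$ so that $|z_s|<L_0c(\rho_s)$ and so that \eqref{e:L0} holds whenever $\pi(\rho_s)\le\pi(\rho)\le\max_{\ol\Omega}(-\bar\chi)$. Fix $\rho'>\rho_s$. By \eqref{e:angle} we can take $v$ in the open sector $W$, so close to $v_s$ that
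\begin{gather*}
|v-v_i|<a_i(\rho')\quad(i=1,2),\qquad|R-v|<L_0c(\rho_s),\\
-\pi(\rho')-\tfrac12|x-v|^2<\chi_s(x)\quad\text{on }\ol\Omega .
\end{gather*}
For $\rho_0\ge\rho'$, let $\beta=X(|x-v|)$, with the profile \eqref{e:X}. This function is $C^{1,1}$ and subsonic. By \eqref{e:mono}, $\cN[\beta]=g(\kappa-1/U)\ge0$ almost everywhere, where now $U=|x-v|$. We claim that $\beta<\chi$ on $\ol\Omega$ for all $\rho_0\ge\rho'$. The proposition then follows by letting $\rho_0=\rho'\downarrow\rho_s$ and $v\to v_s$.

The claim is true for large $\rho_0$. If it fails, then $\min_{\ol\Omega}(\chi-\beta)=0$ for some $\rho_0\ge\rho'$. Let $y$ be a minimum point, and put $p=\nabla\beta(y)$. This vector points from $y$ toward $v\in W$.

If $y\in\Omega$, Proposition \ref{p:smooth} shows that $y$ is not on a wall and that $\chi$ is smooth near $y$. By the strong maximum principle \cite[Theorem 9.6]{gt}, $\chi=\beta$ near $y$. The compact set of minimum points cannot be open in the plane, so we may take $y\in S$.

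This point is not on $[0,R]$. Indeed, at points of $[0,R]$ with $U\le U_0$ we have $\beta<\chi_s\le\chi_2$. At the others, $\beta<\beta(R)<\chi_2(R)\le\chi_2$, where the last inequality uses $\theta\ge90^\circ$.

Let $\chi_i(y)=\beta(y)$. We show that $p$ is inside the polar of $z_i$. Let $\Delta,a,b$ belong to the shock from $\rho_i$ to $\bar\rho(U)$. We have $z_i=(v_i-v)+(U/g)p$ and $|z_i|^2=g^2+2\Delta$, where $U/g=1$ for $U\le U_0$. Eliminating $p\cdot(v_i-v)$ gives
\[
|z_i-p|^2=2\Delta-\frac gU\Big(2\Delta+(U-g)^2-|v_i-v|^2\Big).
\]
Since $a^2=2\Delta-2ab$, Lemma \ref{l:inside}(iii) amounts to
\[
J(U):=2\Delta+(U-g)^2-|v_i-v|^2-2ab\,\frac Ug>0 .
\]
For $U\le U_0$ we have $J=a_i(\rho_0)^2-|v_i-v|^2>0$. For $U_0<U\le|y-v|$ we use \eqref{e:as}, \eqref{e:barrho} and $U\ge g=L_0c$:
\[
J'=U(1-g')\frac{2aa_s}{a+ba_s}-2ab\,\frac{g-Ug'}{g^2}\ \ge\ \frac{2a(1-g')}{g}\cdot\frac{a_s(L_0^2c^2-b^2)-ab}{a+ba_s} .
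\]
This is positive by \eqref{e:L0}, which applies because $\pi(\bar\rho)\le-\bar\chi(y)$. So $p$ is inside the polar of each state present at $y$. This contradicts Proposition \ref{p:front}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noMR}]
Let $H=\ol W\cap\{\chi_2<\chi_s\}$ be the region upstream of the strong-type shock. It is convex. Since $-90^\circ<\nu_s<\theta-90^\circ$, it contains the closed $1$-sector except for $R$.

On $S$ we have $\chi_2\ge\chi\ge\chi_s$ by Proposition \ref{p:lower}, so $H$ does not meet $S$. Being connected and unbounded, $H$ does not meet $\ol\Omega$. As $[0,R]\subset\ol\Omega$, the flow is attached and $R\in S$.

The conical flow $\Phi$ at $R$ is undisturbed upstream of the strong-type shock. The sector between that shock and $[0,R]$ has an acute angle, and in it $\Phi\ge z_s\cdot x>0$. So by \eqref{e:m}, $h'$ vanishes there only on the wall. State $2$ is not tangent to the wall, so by Definition \ref{d:class}(c) it ends at a shock in this sector. Since $h>0$, $|h'|$ decreases behind that shock. By Lemma \ref{l:persist}(i) the state is then constant up to the wall. Hence $\Phi$ is a local RR.
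\end{proof}

\section{Interpretation}

The sonic criterion rests on the idea that a supersonic region shields the reflection point from the rest of the flow. Theorem \ref{t:noRR} shows that this shielding is not enough. When the angle condition fails, the mass entering the corner cannot be balanced behind an attached front, however the secondary waves are arranged. Inequality \eqref{e:mass} makes this precise. The threshold is set by the strong-type shock, even when the shock at the reflection point is of weak type.

Corollary \ref{c:criterion} determines the pattern of every admissible flow. We do not prove that such a flow exists for all parameters, nor that it is unique. Examples are the piecewise constant reflections whose reflected shock is perpendicular to $A$, and their transonic perturbations in \cite{elling-sonic}. For $\theta<90^\circ$ the angle condition always holds and the proposed criterion reduces to the detachment criterion, which we have not considered here.

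\end{document}
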